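\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\Best}{\mathrm{Best}}
\newcommand{\Buy}{\mathrm{Buy}}

\title{Approximating Simultaneous Planarity of Two Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two planar graphs with common vertices and edges always have planar drawings that agree on the common vertices, but not always on the common edges. The problem \textsc{Max SEFE} asks for drawings that agree on as many common edges as possible. We determine its approximability up to a lower-order factor in the exponent. For arbitrary planar graphs on $n$ vertices we give a polynomial-time algorithm with ratio $n^{O(\log\log\log n/\log\log n)}$. Under the Exponential Time Hypothesis, no polynomial-time algorithm has ratio $n^{c/\log\log n}$, for some constant $c>0$, and every constant ratio is NP-hard. The lower bounds hold even when the common graph is a star.
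\end{abstract}

\section{Introduction}

Let $G_1=(V_1,E_1)$ and $G_2=(V_2,E_2)$ be simple planar graphs, and let $n=|V_1\cup V_2|$. Call a set $F\subseteq E_1\cap E_2$ \emph{fixable} if the two graphs have planar drawings that use the same point for every common vertex and the same curve for every edge of $F$. The empty set is always fixable~\cite{PW}. The graphs are \emph{simultaneously planar} when $E_1\cap E_2$ is fixable. \textsc{Max SEFE} is the problem of finding a largest fixable set, whose size we denote by $\OPT$.

A test for simultaneous planarity is of little help with a pair of graphs that fails it. The pair still has to be drawn, with as much as possible of the common part intact. Haeupler, Jampani and Lubiw~\cite{HJL} posed \textsc{Max SEFE} in the paper in which they solved the decision problem for a 2-connected common graph. They also raised the possibility that pairs of planar graphs behave like pairs of matroids, for which optimization remains tractable. The problem reappears among the open questions of the survey~\cite{BKR}. Angelini, Da Lozzo and Neuwirth~\cite{ADN} proved it NP-hard. We are not aware of any published approximation guarantee or inapproximability bound for it.

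We prove nearly matching bounds of both kinds. All logarithms are binary.

\begin{theorem}\label{thm:upper}
There is a deterministic polynomial-time algorithm that, given any two planar graphs, finds a fixable set of size at least $\OPT/n^{O(\log\log\log n/\log\log n)}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
The following hold even if $G_1$ is a wheel, $G_2$ has treewidth two, and the common graph is a star.
\begin{enumerate}
\item[(a)] It is NP-hard to approximate \textsc{Max SEFE} within any constant factor.
\item[(b)] Assume the Exponential Time Hypothesis. For every $a\ge2$ there is a $c>0$ such that no algorithm with running time $2^{O(\log^a n)}$ approximates \textsc{Max SEFE} within $n^{c/\log\log n}$.
\end{enumerate}
\end{theorem}

Under this hypothesis, then, the best ratio achievable in polynomial time is $n^{\varepsilon(n)}$ with $\varepsilon(n)=(\log\log n)^{-1+o(1)}$. It is smaller than every fixed power of $n$ and larger than $2^{\log^{1-\delta}n}$ for every $\delta>0$. The two exponents still differ by a factor of $\log\log\log n$, which we have not been able to remove.

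Both bounds come from one problem on PQ-trees: delete as few leaves as possible from two trees so that they have a common order. We can solve this problem with a constant loss per level of the trees, and an arbitrary PQ-tree can be traded for one with $O(\log n/\log\log n)$ levels. Conversely, a constant loss per level is unavoidable.

Section~\ref{sec:pq} treats the problem on PQ-trees. Section~\ref{sec:emb} shows how to choose the rotations at many vertices of a planar graph independently. Section~\ref{sec:alg} combines these results to prove Theorem~\ref{thm:upper}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:lower}.

\subsection{Background}

Simultaneous planarity is also known as simultaneous embedding with fixed edges (SEFE). J\"unger and Schulz~\cite{JS} characterized it in terms of combinatorial embeddings. It can be tested in linear time when the common graph is 2-connected~\cite{HJL,ADFPR} or a star~\cite{ADFPR}. Bl\"asius and Rutter~\cite{BR} handled two 2-connected graphs with a connected common graph. Fulek and T\'oth~\cite{FT} and Bl\"asius, Fink and Rutter~\cite{BFR} handled every connected common graph. For three graphs the problem is NP-complete~\cite{GJPSS}, even if all pairs share the same subgraph~\cite{Sch}. See~\cite{FPR,DFF} for parameterized results, and~\cite{HKM} for the related problem of making two given embeddings agree by deleting vertices. Our algorithm does not use a test for simultaneous planarity, and it does not provide one.

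Shallow cases of our problem on trees have been studied in computational biology. Veeramachaneni, Berman and Miller~\cite{VBM} gave a constant-factor approximation for aligning two sequences that are each broken into freely permutable fragments. The longest run subsequence problem~\cite{SGW} compares a fixed order with a tree of height two. It is APX-hard~\cite{DS}, as is the similar job interval selection problem~\cite{Spi}. Our lower bound starts from that problem and amplifies the gap by self-improvement, a method used for example by Karger, Motwani and Ramkumar~\cite{KMR}. Our algorithm uses heavy paths~\cite{ST}, and it adapts the price updates in the greedy auction of Dobzinski, Nisan and Schapira~\cite{DNS}.

\section{PQ-trees}\label{sec:pq}

A \emph{PQ-tree}~\cite{BL} is a rooted tree whose leaves are distinct elements. The children of a P-node may be put in any order. The children of a Q-node have a reference order, which may be kept or reversed. A choice at every node gives a \emph{leaf order}.

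We also need a more general kind of tree. In a \emph{list tree}, every inner node is a P-node or an \emph{L-node}, and an L-node comes with an explicit list of permitted orders of its children. A Q-node is thus an L-node with two listed orders. The size of a list tree includes the total length of its lists. Leaves have height zero.

A tree \emph{admits} a sequence of elements if the sequence is a subsequence of one of its leaf orders. A \emph{common sequence} of two trees, which need not have the same leaves, is a sequence admitted by both. We write $\lcs(T_1,T_2)$ for the maximum length of a common sequence. Subsequences of common sequences are again common sequences, and we use this throughout.

\begin{theorem}\label{thm:pq}
Given PQ-trees $T_1,T_2$ with at most $n$ leaves each, one can find in polynomial time a common sequence of length at least $\lcs(T_1,T_2)/n^{O(\log\log\log n/\log\log n)}$.
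\end{theorem}

\subsection{Reducing the height}

\begin{lemma}\label{lem:height}
Let $T$ be a PQ-tree with at most $n$ leaves, and let $B\ge2$ be an integer. Put $k=\lceil\log B\rceil$ and $d=\lceil\log n/\log B\rceil$. One can construct $(2k)^d$ list trees of height at most $3d$, each in time polynomial in $n$ and $B!$, with the following properties.
\begin{enumerate}
\item[(i)] Every sequence admitted by one of the list trees is admitted by $T$.
\item[(ii)] Every sequence $S$ admitted by $T$ has a subsequence of length at least $|S|/(4k)^d$ that is admitted by one of the list trees.
\end{enumerate}
\end{lemma}

\begin{proof}
At each inner node choose a child with the most leaves, and call the other children \emph{light}. The edges to the chosen children partition the nodes of $T$ into \emph{heavy paths}, each ending in a leaf. A light child has at most half as many leaves as its parent.

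The construction proceeds in stages, and stage $1$ processes the root. Suppose that a node $r$ with $s\ge2$ leaves is processed at some stage. A heavy path in the subtree of $r$ is \emph{big} if its top node has more than $s/B$ leaves. Its \emph{rank} is the number of light edges between $r$ and its top node, and lies in $\{0,\dots,k-1\}$. Big paths of equal rank have disjoint subtrees, so there are fewer than $B$ of them.

A \emph{twig} is a light child of a node on a big path that has at most $s/B$ leaves. Every leaf below $r$ either ends a big path or belongs to exactly one twig. Twigs that are not leaves are processed at the next stage. There are at most $d$ stages.

We build one list tree for each choice of a pair $(j,b)\in\{0,\dots,k-1\}\times\{1,2\}$ per stage. Let $(j,b)$ be the pair for the stage of $r$. For each big path $u_1,\dots,u_{m+1}$ of rank $j$, listed from the top down, we create a Q-node. Its children are the following, for $i=1,\dots,m$ in turn, and then the leaf $u_{m+1}$.
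\begin{itemize}
\item If $u_i$ is a P-node, take a new P-node whose children are the twigs at $u_i$.
\item If $u_i$ is a Q-node, take the twigs that precede $u_{i+1}$ in the reference order when $b=1$, and those that follow it when $b=2$. List them by decreasing distance from $u_{i+1}$.
\end{itemize}
These Q-nodes become the children of an L-node that replaces $r$. Its list contains every order of the paths for which $T$ admits the corresponding sequence of end leaves. We find the list by testing at most $B!$ permutations. The twigs are replaced recursively, and inner nodes left without leaves are deleted. Each stage adds at most three to the height.

To prove (i), consider one of the big paths. Its nodes can be arranged in $T$ so that all the selected twigs lie to the left of the path, in the order of the new Q-node, with any order within each new P-node. The mirror arrangement gives the reverse order. These choices are independent of the choices above the paths, which realize any order listed at the L-node. They are also independent of the choices inside the twigs. So (i) follows by induction from the last stage to the first.

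To prove (ii), extend $S$ to a leaf order of $T$. We give each leaf a label at each stage. For a leaf in a twig, the label records:
\begin{itemize}
\item the rank of the path from which the twig hangs;
\item the value of $b$ that selects the twig, or $1$ if its parent is a P-node;
\item whether the twig lies to the left or to the right of the end of the path in the leaf order.
\end{itemize}
The end leaf of a big path of rank $j$ gets the label $(j,1,\text{left})$. A leaf that has already been reached gets $(0,1,\text{left})$ at all later stages.

There are at most $(4k)^d$ sequences of labels. Let $S'$ consist of the elements of $S$ with the most frequent one, and take the list tree defined by its pairs $(j,b)$. At any stage, the twigs that contain elements of $S'$ hang from paths of rank $j$, and all lie on the same side of their paths. Twigs on the left of a path occur from the top down, and twigs on the right occur from the bottom up. At a Q-node they belong to the part selected by $b$. They therefore occur in an order permitted by the new Q-node and the P-nodes below it. The paths themselves occur in an order listed at the L-node. Hence this list tree admits $S'$.
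\end{proof}

\subsection{Common sequences of two list trees}

We will use the following result on job interval selection~\cite{BBF,BD}. Given weighted intervals on a line, each belonging to a job, one can choose in polynomial time pairwise disjoint intervals from distinct jobs whose total weight is at least half of the maximum possible.

\begin{lemma}\label{lem:list}
Given list trees of heights $h_1$ and $h_2$, one can find a common sequence whose length is at least $8^{-(h_1+h_2)}$ times the maximum. The running time is $2^{h_1+h_2}$ times a polynomial in the sizes of the trees.
\end{lemma}

We prove the bound on the length here and the running time in Section~\ref{sec:time}.

A \emph{range} is a nonempty contiguous part of one listed order of an L-node. We regard it as an L-node with these children and this single order, and we give it the height of the node from which it came. A \emph{piece} is a node or a range, together with everything below it. There are polynomially many pieces. A sequence \emph{meets} a node if it contains a leaf below that node.

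Let $S$ be a common sequence of pieces $X$ and $Y$ from different trees, neither of them a leaf. We say that $S$ has \emph{type I} if, for every child of $X$, the elements of $S$ below that child lie below a single child of $Y$. \emph{Type II} is defined in the same way with $X$ and $Y$ exchanged.

\begin{lemma}\label{lem:split}
$S$ has a subsequence of type I or type II of length at least $|S|/2$.
\end{lemma}

\begin{proof}
The children of $X$ cut $S$ into intervals, and so do the children of $Y$. Consider the nonempty intersections of an $X$-interval with a $Y$-interval. Those that end where their $X$-interval ends form a subsequence of type I. Those that end where their $Y$-interval ends form a subsequence of type II. Together the two subsequences cover $S$.
\end{proof}

For pieces $X$ and $Y$ whose heights sum to $h$, we compute a common sequence $\Best(X,Y)$ such that
\begin{equation}\label{eq:best}
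|\Best(X,Y)|\ \ge\ |S|/8^h\qquad\text{for every common sequence $S$ of $X$ and $Y$.}
\end{equation}
These sequences are stored in a table.

A table alone does not suffice. Several parts of one tree may compete for the children of a P-node in the other, and we cannot keep an entry for every subset of those children. We resolve this competition with prices.

Let $X$ be a P-node, and let $p$ assign nonnegative prices to its children. For a sequence $R$, let $p(R)$ be the total price of the children that $R$ meets, and call $|R|-p(R)$ the \emph{profit} of $R$. A second procedure, $\Buy(X,Y,p)$, returns a common sequence $R$ such that
\begin{equation}\label{eq:buy}
|R|-p(R)\ \ge\ |S|/8^h-p(S)\qquad\text{for every common sequence $S$ of $X$ and $Y$.}
\end{equation}
We always \emph{prune} the returned sequence: if it has at most $p(X')$ elements below a child $X'$, we delete those elements. This does not lower the profit. In both procedures, $X$ may come from either tree.

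We define the procedures and prove \eqref{eq:best} and \eqref{eq:buy} together by induction on $h$. If $X$ or $Y$ is a leaf, a common sequence has at most one element, and we return an optimal one. Otherwise put $\alpha=8^{h-1}$, and let $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ be the children of $X$ and $Y$.

\medskip\noindent\textbf{The procedure Buy.}
We compute two candidates and return the one with the larger profit.

\smallskip\noindent\emph{First candidate.}
Number the children of $Y$ in any permitted order. Maintain a surcharge $q(X_i)$ on each child of $X$, initially zero. For $j=1,2,\dots$ in turn, compute $R_j=\Buy(X,Y_j,p+q)$. For every child $X_i$ that $R_j$ meets, do two things:
\begin{itemize}
\item delete the elements below $X_i$ from $R_1,\dots,R_{j-1}$;
\item set $q(X_i)$ to the number of elements of $R_j$ below $X_i$, minus $p(X_i)$.
\end{itemize}
The candidate is the final concatenation $R_1R_2\cdots$. It is admitted by $Y$. It is also admitted by the P-node $X$, because each $X_i$ is met by at most one $R_j$.

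Because of pruning, the surcharges never decrease. Step $j$ raises their sum by the profit of $R_j$ at the prices $p+q$ of that step. Their final sum $\Pi$ is the profit of the candidate at the prices $p$.

Let $S$ have type I, and let $S_j$ be its part below $Y_j$. No child of $X$ is met by two of the $S_j$. Induction gives, with $q$ denoting the final surcharges,
\[
\Pi\ \ge\ \sum_j\bigl(|S_j|/\alpha-p(S_j)-q(S_j)\bigr)\ \ge\ |S|/\alpha-p(S)-\Pi .
\]
The profit is therefore at least $|S|/(2\alpha)-p(S)/2$.

\smallskip\noindent\emph{Second candidate, when $Y$ is an L-node.}
For each listed order of $Y$, form an instance of job interval selection. The jobs are the children of $X$. Each range $Z$ of the order is an interval of job $X_i$, with weight $|\Best(X_i,Z)|-p(X_i)$; intervals of nonpositive weight are omitted. Solve the instance within a factor of two, and concatenate the sequences $\Best(X_i,Z)$ of the chosen intervals from left to right. This gives a common sequence. The candidate is the best one over all listed orders.

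Let $S$ have type II, and fix a listed order that it follows. The parts of $S$ below different children of $X$ occupy disjoint ranges of that order. By \eqref{eq:best}, the optimum of the instance is at least $|S|/\alpha-p(S)$. The profit is therefore at least $|S|/(2\alpha)-p(S)/2$.

\smallskip\noindent\emph{Second candidate, when $Y$ is a P-node.}
Now the children of $Y$ get prices $q$, initially zero. For $i=1,2,\dots$ in turn, compute $R_i=\Buy(Y,X_i,q)$ and let $\gamma_i=|R_i|-q(R_i)$. If $\gamma_i<2p(X_i)$, discard $R_i$. Otherwise accept it. In that case, for every child $Y_j$ that $R_i$ meets, delete the elements below $Y_j$ from the earlier sequences, and set $q(Y_j)$ to the number of elements of $R_i$ below $Y_j$. The candidate is the final concatenation of the accepted sequences. As before, it is a common sequence.

Its length $\Gamma$ equals the final sum of the prices $q$, and also the sum of $\gamma_i$ over the accepted $i$. By the acceptance rule its price under $p$ is at most $\Gamma/2$, so its profit is at least $\Gamma/2$.

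Whether $R_i$ is accepted or not, step $i$ contributes to $\Gamma$ an amount that is nonnegative and at least $\gamma_i-2p(X_i)$. Let $S$ have type II, and let $S_i$ be its part below $X_i$. No child of $Y$ is met by two of the $S_i$, and the prices $q$ never decrease. Summing over the nonempty $S_i$ gives
\[
\Gamma\ \ge\ \sum_i\bigl(|S_i|/\alpha-q(S_i)-2p(X_i)\bigr)\ \ge\ |S|/\alpha-\Gamma-2p(S).
\]
The profit is therefore at least $|S|/(4\alpha)-p(S)/2$.

\smallskip
In every case the better candidate has profit at least $|S|/(4\alpha)-p(S)$ for each $S$ of type I or II. Passing to a subsequence does not increase the price, so Lemma~\ref{lem:split} gives \eqref{eq:buy}.

\medskip\noindent\textbf{The procedure Best.}
If one of the two pieces is a P-node, call $\Buy$ with that piece first and with all prices zero.

Suppose instead that both are L-nodes, and fix a listed order for each. A \emph{cell} is a pair consisting of a child of one piece and a range of the other. Its weight is the length of its table entry, which is available by induction. One cell \emph{precedes} another if it lies strictly before it in both orders. Find a chain of cells of maximum weight, which is a longest-path problem in an acyclic graph, and concatenate their entries. Return the best result over all pairs of listed orders.

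A sequence of type I or II splits along such a chain. By induction and Lemma~\ref{lem:split}, the result has length at least $|S|/(2\alpha)$ for every common sequence $S$. This proves \eqref{eq:best}. The entry for the two roots is the sequence promised by Lemma~\ref{lem:list}.

\subsection{Running time}\label{sec:time}

We fill the table in order of increasing $h$. Apart from its recursive calls to $\Buy$, each procedure takes polynomial time. All prices are integers no larger than the number of leaves.

A recursive call to $\Buy$ replaces one of the two pieces by one of its children, and each child is used at most once per call. A chain of calls from a given pair to a given pair of descendants is thus determined by the order in which it steps down in the two trees. There are at most $2^{h_1+h_2}$ such orders. One table entry therefore causes at most $2^{h_1+h_2}$ calls for each pair of pieces. This completes the proof of Lemma~\ref{lem:list}.

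\begin{proof}[Proof of Theorem~\ref{thm:pq}]
We may assume that $n$ is large. Take $B=\lfloor\log n/\log\log n\rfloor$, so that $B!\le n$, $k=O(\log\log n)$ and $d=O(\log n/\log\log n)$. Apply Lemma~\ref{lem:height} to both trees, run Lemma~\ref{lem:list} on all $(2k)^{2d}$ pairs of list trees, and keep the longest result. By property (i), it is a common sequence of $T_1$ and $T_2$. Applying property (ii) twice shows that the ratio is at most
\[
(4k)^{2d}\,8^{6d}=n^{O(\log\log\log n/\log\log n)}.
\]
Both $(2k)^{2d}$ and $2^{6d}$ are $n^{o(1)}$, so the running time is polynomial.
\end{proof}

\section{Planar embeddings}\label{sec:emb}

The \emph{rotation} at a vertex of an embedded graph is the clockwise cyclic order of its edges. A sequence \emph{occurs} in a rotation if it is a subsequence of the rotation read from some starting point. The first lemma is a special case of the characterization in~\cite{JS}.

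\begin{lemma}\label{lem:fix}
If $F$ is fixable, then $G_1$ and $G_2$ have planar embeddings that induce the same cyclic order on the edges of $F$ at every vertex. If $F$ is a forest, the converse holds.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, regard common vertices not incident with $F$ as isolated vertices of the forest. Two drawings of a forest with the same rotations are related by a homeomorphism of the plane. Indeed, the trees have disjoint disc neighborhoods, corresponding discs can be mapped to each other preserving orientation, and these maps extend to the rest of the plane. Apply this homeomorphism to the drawing of $G_2$.
\end{proof}

We recall the facts we need about the SPQR-tree of a 2-connected planar graph~\cite{DT}.
\begin{itemize}
\item Each node has a \emph{skeleton}, which is a cycle, a bundle of parallel edges, or a 3-connected planar graph.
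\item The skeletons of adjacent nodes share exactly two vertices, joined in both by a \emph{virtual edge}. The nodes whose skeletons contain a given vertex form a subtree.
\item The planar embeddings of the graph correspond to independent choices of planar embeddings of the skeletons.
\item The rotation at $v$ depends only on the skeletons that contain $v$, and mirroring all of them reverses it.
\end{itemize}

For a block $C$ and a vertex $v$ of $C$, these skeletons yield in polynomial time a PQ-tree $T(C,v)$ whose leaf orders, read cyclically, are exactly the possible rotations of $C$ at $v$~\cite{BR}. A leaf order can be converted back into embeddings of those skeletons. If $C$ is a single edge, $T(C,v)$ is a single leaf.

For a vertex $v$ of an arbitrary planar graph $G$, let $T(G,v)$ be a P-node whose subtrees are the trees $T(C,v)$ for the blocks $C$ containing $v$. At a cut vertex this tree misses the rotations in which blocks are nested. That costs only a logarithmic factor.

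\begin{lemma}\label{lem:rot}
Let $G$ be a planar graph with at most $n$ vertices, and let $S$ occur in the rotation at $v$ in some planar embedding of $G$. Then $T(G,v)$ admits a subsequence of $S$ of length at least $|S|/(4\lceil\log n\rceil+4)$.
\end{lemma}

\begin{proof}
The edges of two different blocks cannot alternate in the pattern $a,b,a',b'$ in $S$. Otherwise a cycle through $a,a'$ and a cycle through $b,b'$ would cross at $v$, their only common vertex.

Number the positions of $S$ from zero. Assign each block to the smallest dyadic interval that contains all its positions. There are at most $\lceil\log n\rceil+1$ interval lengths. Choose one length and one side, left or right. For each block assigned to an interval of that length, keep its edges in that half of the interval; for length one, keep its only edge. Some choice keeps at least $|S|/(2\lceil\log n\rceil+2)$ edges.

Different intervals of the chosen length are disjoint. A block assigned to an interval of length greater than one has edges in both halves. A pattern $a,b,a'$ in the kept half would therefore extend to an alternation. Hence the kept edges of every block are consecutive.

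The kept edges of a block $C$ form a subsequence of a cyclic shift of a leaf order of $T(C,v)$. They are thus the concatenation of at most two sequences admitted by $T(C,v)$. Keep the longer one for each block.
\end{proof}

Let $G^+$ be the simple graph obtained from $G$ by adding the virtual edges of all its blocks. It is built from planar graphs by gluing along single edges and single vertices, so it is planar.

\begin{lemma}\label{lem:indep}
Let $I$ be an independent set of $G^+$. For each $v\in I$, let $S_v$ be a sequence admitted by $T(G,v)$. One can find in polynomial time a planar embedding of $G$ in which, for every $v\in I$, either $S_v$ or its reverse occurs in the rotation at $v$.
\end{lemma}

\begin{proof}
Extend each $S_v$ to a leaf order. This prescribes a rotation at $v$ for every block containing $v$.

Consider one block, and root its SPQR-tree. Let $\mu(v)$ be the highest node whose skeleton contains $v$. Process the vertices of $I$ in the block by nondecreasing depth of $\mu(v)$. When we process $v$, we fix the embeddings of all skeletons containing $v$.

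Among these skeletons, only that of $\mu(v)$ can have been fixed earlier. To see this, suppose that a node $\nu\ne\mu(v)$ contains both $v$ and an earlier vertex $u$. Then $\nu$ is deeper than both $\mu(v)$ and $\mu(u)$, so its parent also contains $u$ and $v$. But then $uv$ is a virtual edge, contrary to the independence of $I$.

If the skeleton of $\mu(v)$ has been fixed, it contains two vertices that are nonadjacent in $G^+$, so it is not a bundle. Its embedding is then unique up to mirroring. We can therefore give the skeletons containing $v$ either the embeddings that produce the prescribed rotation, or the mirror images of all these embeddings. Skeletons left over at the end are embedded arbitrarily.

Finally, assemble the blocks from the top down in the block-cut tree of each component. At a cut vertex $v\in I$, the parent block has either its prescribed rotation or the reverse. Mirror each child block if necessary so that it makes the same choice. Then place the blocks side by side around $v$ as in the leaf order, or in its reverse. This is possible because any face of a block at $v$ can serve as its outer face. At other cut vertices, place the blocks side by side in any order.
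\end{proof}

\section{Fixing many common edges}\label{sec:alg}

We now prove Theorem~\ref{thm:upper}. The algorithm splits the common graph into a constant number of star forests, whose centers can be treated separately.

\medskip\noindent\textbf{Step 1: form the star forests.}
Planar graphs are 5-degenerate. We can therefore properly color each of $G_1^+$ and $G_2^+$ with six colors. Give each common vertex the pair of its two colors. For the same reason, we can orient the common edges so that every vertex has at most five outgoing edges. Number the outgoing edges at each vertex with distinct numbers from $\{1,\dots,5\}$.

Classify each common edge by its number and by the color pair of its head. This gives $180$ classes. Fix a class $D$, and let $I$ be the set of common vertices with its color pair. The set $I$ is independent in both $G_1^+$ and $G_2^+$. Every edge of $D$ has its head in $I$ and its tail outside $I$, and no two edges of $D$ have the same tail. So $D$ is a forest of stars with centers in $I$.

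\medskip\noindent\textbf{Step 2: solve each star.}
For $v\in I$, delete from $T(G_1,v)$ and $T(G_2,v)$ all leaves that are not in $D$. Apply Theorem~\ref{thm:pq} to obtain a common sequence $S_v$.

\medskip\noindent\textbf{Step 3: combine the stars.}
Apply Lemma~\ref{lem:indep} to each graph. For every $v\in I$, the sequence $S_v$ then occurs in the two rotations at $v$, either in the same direction or in opposite directions. Mirroring the whole embedding of $G_2$ exchanges these two cases. Choose between the embedding and its mirror image so that the centers with the same direction account for at least half of $\sum_v|S_v|$. Let $F$ consist of the edges in their sequences. By Lemma~\ref{lem:fix}, $F$ is fixable.

\medskip
We run Steps 2 and 3 for all $180$ classes and return the largest $F$. Every step takes polynomial time.

To bound the ratio, let $F^*$ be an optimal solution. Some class $D$ contains at least $\OPT/180$ of its edges. Let $m_v$ be the number of these edges at the center $v$. By Lemma~\ref{lem:fix}, they can be arranged in a sequence that occurs in the rotation at $v$ in an embedding of $G_1$ and in an embedding of $G_2$. Two applications of Lemma~\ref{lem:rot} show that the trees of Step 2 have a common sequence of length at least $m_v/(4\lceil\log n\rceil+4)^2$. If $\rho$ is the ratio in Theorem~\ref{thm:pq}, then
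\[
|F|\ \ge\ \frac{\OPT}{360\,(4\lceil\log n\rceil+4)^2\,\rho}
\ \ge\ \frac{\OPT}{n^{O(\log\log\log n/\log\log n)}} .
\]
This proves Theorem~\ref{thm:upper}.

\section{Hardness when the common graph is a star}\label{sec:hard}

Let $\pi$ be a sequence of distinct elements, and let $T$ be a tree on the same elements all of whose inner nodes are P-nodes. Write $\lambda(\pi,T)$ for the maximum length of a subsequence of $\pi$ admitted by $T$. We first relate $\lambda$ to \textsc{Max SEFE}, then obtain a constant gap for it, and finally amplify the gap.

\begin{lemma}\label{lem:graphs}
Let $|\pi|\ge3$. Let $G_1$ be the wheel with hub $z$ whose rim visits the elements in the order $\pi$. Let $G_2$ consist of $T$ and an edge from $z$ to every leaf. Then $G_2$ is planar and has treewidth at most two, the common graph is a star, and
\[
\lambda(\pi,T)\ \le\ \OPT\ \le\ 2\lambda(\pi,T).
\]
\end{lemma}

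\begin{proof}
The claims about the graphs are clear. The rotation at $z$ in $G_1$ is $\pi$ or its reverse. The possible rotations at $z$ in $G_2$ are the orders in which a walk around a planar drawing of $T$ meets the leaves. These are the leaf orders of $T$, read cyclically, and they are closed under reversal. Lemma~\ref{lem:fix} gives the first inequality.

For the second, take a fixable set. After mirroring if necessary, its cyclic order at $z$ is a cyclic shift of a subsequence of $\pi$, and also a cyclic shift of a sequence admitted by $T$. The two starting points cut the cyclic order into at most two arcs. Each arc is a subsequence of $\pi$ admitted by $T$.
\end{proof}

The next lemma is a gap version of the APX-hardness of the longest run subsequence problem~\cite{DS}. We include a short proof, in the style of~\cite{Spi}, to make the gap explicit.

\begin{lemma}\label{lem:gap}
There is a constant $\beta>1$ and a polynomial-time reduction from 3SAT that outputs $\pi$, $T$ and a positive integer $K$ with the following property. If the formula is satisfiable, then $\lambda(\pi,T)\ge K$. Otherwise $\lambda(\pi,T)\le K/\beta$.
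\end{lemma}

\begin{proof}
By the PCP theorem~\cite{ALMSS}, we may start from a formula with $m$ clauses, each on at most three distinct variables, such that either the formula is satisfiable or every assignment violates at least $\gamma m$ clauses. Here $\gamma>0$ is an absolute constant.

We form a string with one symbol for each variable, one for each clause, and some separator symbols. A variable $x$ with $k=k_x\ge1$ occurrences contributes the segment
\[
x^k\;C_x^+\;x^k\;s_x^{2k}\;x^k\;C_x^-\;x^k\;t_x^{2k}.
\]
The lists $C_x^+$ and $C_x^-$ contain the clauses in which $x$ occurs positively and negatively, respectively. The separators $s_x$ and $t_x$ appear nowhere else. The string is the concatenation of all segments, and $\pi$ is the sequence of its positions.

The root of $T$ has one child for each symbol, and the children of that node are the positions of the symbol. So $T$ admits a subsequence exactly when each symbol used forms a single run in it. Let $M$ be the maximum number of simultaneously satisfiable clauses. We claim that
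\[
\lambda(\pi,T)=6\sum_x k_x+M.
\]

Given an assignment, take all separators. If $x$ is true, take the $2k_x$ copies of $x$ around $C_x^-$, and if it is false, take those around $C_x^+$. Each satisfied clause then has an occurrence in a list that is not enclosed by the chosen copies. Take one such occurrence. This proves the lower bound on $\lambda$.

Conversely, consider an optimal subsequence. If it uses part of a separator block, it uses the whole block. Suppose that it avoids a separator block in the segment of $x$. At most one run has elements on both sides of this block, and its symbol is $x$ or a clause. Delete the part of this run after the block, which has at most $2k_x$ elements, and insert the block. The length does not decrease. So we may assume that all separators are used.

Now each clause symbol is used at most once, and the run of $x$ lies around just one of its two lists. If this run has at most $k_x$ elements, delete it together with the at most $k_x$ symbols taken from $C_x^+$, and insert the $2k_x$ copies of $x$ around $C_x^+$. Again the length does not decrease. So we may assume that every variable has a run, of length at most $2k_x$, that encloses one of its lists. No symbol of that list is used. Set $x$ to true if the enclosed list is $C_x^-$, and to false otherwise. Every clause symbol used belongs to a satisfied clause, which proves the claim.

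Take $K=6\sum_xk_x+m\le19m$ and $\beta=1/(1-\gamma/19)$.
\end{proof}

Let $\pi^d$ be the sequence of all $d$-tuples of elements, ordered lexicographically with respect to $\pi$. Let $T^1=T$. Obtain $T^d$ from $T$ by replacing each leaf $x$ with a copy of $T^{d-1}$ on the tuples that start with $x$.

\begin{lemma}\label{lem:power}
$\lambda(\pi^d,T^d)=\lambda(\pi,T)^d$.
\end{lemma}

\begin{proof}
A subsequence of $\pi^d$ is admitted by $T^d$ exactly when two conditions hold. Its distinct first coordinates must form a sequence admitted by $T$, and for each first coordinate, the tails must form a sequence admitted by $T^{d-1}$. The result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:gap} to a formula with $N$ variables, and let $\ell=|\pi|$. After removing repeated clauses we have $3\le\ell\le N^{O(1)}$. Apply Lemma~\ref{lem:graphs} to $\pi^d$ and $T^d$. The resulting graphs have $n$ vertices in total, where $\ell^d\le n\le(3\ell)^d+1$, and they can be built in time polynomial in $n$.

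If the formula is satisfiable, then $\OPT\ge K^d$. Otherwise $\OPT\le2(K/\beta)^d$. An approximation with ratio less than $\beta^d/2$ therefore decides satisfiability. Taking $d$ to be a large constant proves (a).

For (b), take $d=\lceil N^{1/(2a)}\rceil$. Then $\log n=O(d\log N)$, and a running time of $2^{O(\log^a n)}$ becomes $2^{O(\sqrt N\log^aN)}=2^{o(N)}$. The Exponential Time Hypothesis~\cite{IP} rules out deciding 3SAT in this time.

It remains to express the gap in terms of $n$. Since $\log n\ge d\ge N^{1/(2a)}$, we have $\log N\le2a\log\log n$, and so $d=\Omega(\log n/(a\log\log n))$. Hence $\beta^d/2>n^{c/\log\log n}$ for a suitable $c=c(a)>0$ and all large $N$.
\end{proof}

\section{Conclusions}

We have shown that, under the Exponential Time Hypothesis, the best polynomial-time approximation ratio for \textsc{Max SEFE} lies between $n^{\Omega(1/\log\log n)}$ and $n^{O(\log\log\log n/\log\log n)}$. The lower bound holds for a common star, where simultaneous planarity itself can be tested in linear time. The reduction in Section~\ref{sec:alg} shows that a single star accounts for all of the difficulty, up to a factor of $O(\log^2 n)$. In particular, the analogy with matroid intersection does not extend to optimization.

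The gap between the bounds comes from one step. Lemma~\ref{lem:height} keeps only one of $k$ ranks at each stage, so that the small children of a P-node can be placed together instead of being spread among its large children. Replacing this loss by a constant would give the exact threshold $n^{\Theta(1/\log\log n)}$. We conjecture that this is the truth.

Our results concern the number of edges that are kept. They do not determine how well one can approximate the minimum number of common edges that must be drawn differently. Any multiplicative guarantee for that version includes a test for simultaneous planarity, so it would need other methods.

\end{document}
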